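# Blowups, bubbles and the Hopf map

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This paper gives a short proof of Buchdahl's compactness theorem for stable bundles on the blowups of a compact complex surface $X$, [B3, Theorem 6.4], together with a correction which its statement needs. (Numbering in [B2] and [B3] refers to the 1995 arXiv versions.)

Buchdahl enlarges the moduli space $\mathcal M$ of quasi-stable bundles of fixed topological type to a space $\overline{\mathcal M}$ of bundles on blowups of $X$, each bundle being identified with its pull-backs. His theorem makes three assertions:

1. $\mathcal M$ is open in $\overline{\mathcal M}$, and dense if $\deg K_X<0$.
2. $\overline{\mathcal M}$ is compact if $b_1(X)$ is even and the rank is 2.
3. If no strictly semi-stable bundles occur, $\overline{\mathcal M}$ is compact and Hausdorff, and smooth if $\deg K_X<0$.

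**Taken literally, the second and third assertions are false.** For 2-bundles on $\mathbb P_2$ with $c_1=3$ and $c_2=4$, the space $\overline{\mathcal M}$ is neither compact nor Hausdorff (§5). What is proved here, in Theorem 4.4, is that under either hypothesis $\overline{\mathcal M}$ has a *dense compact subset* containing $\mathcal M$. Thus $\overline{\mathcal M}$ is compact whenever it is Hausdorff, and it always becomes compact Hausdorff on passing to its largest Hausdorff quotient, a step which leaves $\mathcal M$ unchanged. The first assertion is proved as stated, and smoothness is proved in the sense established in [B3], namely that deformations are unobstructed. No hypothesis is added, and the restriction to rank 2 is removed.

The difficulty is to make a bubbling sequence of Hermitian-Einstein connections converge by blowing up moving points. For this [B3] relies on a separate paper [B2], which transplants concentrated connections to $S^4$, estimates them through their monad descriptions, and treats reducible limits by a sheaf-theoretic argument special to rank 2. I know of no other proof. Later work on such degenerations uses reducible surfaces [MTT] or singular sheaves [BTT], [Z] instead of blowups.

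Here all of that is replaced by a topological observation. The blowup of a ball at a point $x$ projects onto $\mathbb P_1=S^2$, so the curvature on it has a centre of mass in $\mathbb R^3$. As $x$ runs over a 3-sphere around a bubble, this centre of mass traces out the Hopf map, up to homotopy. It must therefore vanish for some $x$ inside the sphere, and blowing up that point forces the bubble to split or to lose charge.

Making a centre of mass vanish by a homotopy argument is an idea of Hersch [H]. The bound $2k-1$ on the number of blowups needed for a bubble of charge $k$ is Buchdahl's. Lemma 3.1 applies his rescaling argument [B2, Lemma 2.2] to all exterior powers at once, as in the theory of complete collineations [Th]; related uniqueness results for flat families appear in [BTT] and [Z]. The lemmas of §§1–2 are variants of facts in [B3], and the treatment of the case $\deg K_X<0$ follows that paper. No result of [B2] or [B3] is assumed.

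Notation and standard results are collected in §1, and §2 describes stability on a blowup. The main argument is in §3, the theorem is deduced in §4, and §5 contains the counterexample.

## 1. Preliminaries.

Let $X$ be a compact connected complex surface with a $\bar\partial\partial$-closed positive $(1,1)$-form $\omega$ of volume $V=\frac12\int\omega^2$. Degrees and slopes are taken with respect to $\omega$. The degree is topological exactly when $b_1(X)$ is even [B1, Proposition 2]. So if $b_1(X)$ is odd, there are topologically trivial line bundles of every degree. A bundle is *quasi-stable* if it is a direct sum of stable bundles of equal slope.

The *charge* of a torsion-free sheaf of rank $r$ is $C(E)=c_2-\frac{r-1}{2r}c_1^2$. It exceeds $C(E^{**})$ by the length of $E^{**}/E$. If $F\subset E$ is saturated of rank $0<s<r$, then
$$C(E)=C(F)+C(E/F)-\frac{\big(r\,c_1(F)-s\,c_1(E)\big)^2}{2rs(r-s)}.\tag{1.1}$$
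For a unitary connection $A$ with trace-free curvature $F^0$, put $c(A)=\frac1{8\pi^2}\operatorname{tr}(F^0\wedge F^0)$. If $A$ is Hermitian-Einstein (HE), this is a non-negative measure whose mass is the charge. The Chern form $f$ of an HE connection on a line bundle $L$ satisfies
$$\|f\|_{L^2}^2=(\deg L)^2/V-c_1(L)^2.\tag{1.2}$$

A *blowup* $\pi\colon Y\to X$ is a composition of $n\ge0$ blowups at points, possibly infinitely near. The sequences of centres $b=(x_1,\dots,x_n)$ form a compact complex manifold $B_n$, and the blowups $X_b$ are the fibres of a holomorphic submersion $B_{n+1}\to B_n$ [K]. Convergence of blowups means convergence in $B_n$. Nearby fibres are identified by a smooth trivialisation, and holomorphic coordinates on a fibre are extended to its neighbours.

Let $e_j$ be the total transform of the $j$-th exceptional line, and let $\sigma_j$ be the Chern form of a hermitian metric on $\mathcal O(-e_j)$ over the whole family. A vector $\alpha\in\mathbb R^n_+$ is *suitable* on $Y$ if these metrics can be chosen so that $\omega_\alpha=\pi^*\omega+\sum\alpha_j\sigma_j$ is positive on $Y$. The volume is then $V-|\alpha|^2/2$, and $\pi^*L\otimes\mathcal O(\sum m_je_j)$ has degree $\deg L+m\cdot\alpha$. Stability with respect to $\omega_\alpha$ is called $\alpha$-*stability*.

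Suitability is open in $(b,\alpha)$ and passes from $\alpha$ to $t\alpha$ for $0<t\le1$. On the blowup of $Y$ at $k$ distinct points, $(\alpha,t\gamma)$ is suitable for any $\gamma\in\mathbb R^k_+$ and small $t>0$. Indeed, $\omega_\alpha$ degenerates only along the new lines, where the new forms can be taken positive. For $k=1$, compactness makes the bound on $t$ uniform in the centre and locally uniform in $b$.

Let $Y_i\to Y$, and let $T\subset Y$ be finite. Bundles $E_i$ on $Y_i$ *converge off $T$* to a bundle $E$ on $Y$ if there are smooth isomorphisms $\rho_i\colon E\to E_i$, defined over each compact subset of $Y\setminus T$ for large $i$, under which the $\bar\partial$-operators converge in $C^\infty$. The same term is used for unitary connections, with $\rho_i$ unitary. Convergence is *strong* if $T=\emptyset$.

Two standard analytic results will be used.

**(A)** ([B1], [LT].) *A bundle is quasi-stable if and only if it admits an HE connection, which is then unique up to isomorphism. When the surface, the metric and the bundle vary smoothly, stability is an open condition and the HE connection of a stable bundle varies smoothly.*

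The second sentence is the implicit function theorem. With the scale fixed and the Einstein constant as an extra unknown, the linearised equation has index zero, and it has no kernel by the maximum principle. From (A), (1.1) and (1.2), semi-stable torsion-free sheaves have non-negative charge.

**(B)** ([U1], [U2], [DK, §4.4].) *Let $A_i$ be connections over $Y_i$ which are HE for metrics converging smoothly to a metric on $Y$, with bounded Einstein constants and $L^2$-bounded curvature. Then a subsequence converges off a finite set to an HE connection $A$ on a bundle over all of $Y$. Moreover $c(A_i)\to c(A)+Z$ as measures, where $Z=\sum k_p\delta_p$ with integers $k_p\ge0$, and the convergence is strong if $Z=0$. The first conclusion remains true if the data are given, and the metrics converge, only on compact subsets of the complement of a point.*

The measure $Z$ is called the *bubbling cycle*.

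For a torsion-free sheaf $E$ on a blowup, let $E_X$ be the bundle $(\pi_*E)^{**}$. Call $E$ *balanced* if $c_1(E)\cdot e_j=0$ for all $j$; equivalently, $\det E=\pi^*\det E_X$.

**Lemma 1.3.** *One has $C(E)\ge C(E_X)$. For a balanced bundle the difference is an integer, and it vanishes only if $E=\pi^*E_X$.*

**Proof:** For a balanced bundle, Riemann-Roch and the Leray sequence give
$$C(E)-C(E_X)=\chi(E_X)-\chi(E)=h^0(E_X/\pi_*E)+h^0(R^1\pi_*E).$$
If this vanishes there is a natural map $\pi^*E_X\to E$. Its determinant is a non-zero section of a trivial bundle, so it is an isomorphism. In general, apply the inequality to the balanced bundle $\operatorname{End}E^{**}$, whose charge is $2\operatorname{rk}(E)\,C(E^{**})$. ∎

A semi-stable bundle $E$ on $X$ has a filtration $\{E_k\}$ whose quotients $Q_k$ are torsion-free and stable, of the same slope as $E$. Choose one, put $\Sigma(E)=\bigoplus Q_k^{**}$, and let $T(E)$ be the finite set where some $Q_k$ is not locally free.

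**Lemma 1.4.**

*(a) $C(E)-C(\Sigma(E))$ is an integer, at least $\#T(E)$.*

*(b) The constant sequence $E$ converges to $\Sigma(E)$ off $T(E)$.*

*(c) A saturated subsheaf $F\subset E$ of the same slope as $E$ is a subbundle off $T(E)$.*

**Proof:** The difference in (a) is the total length of the sheaves $Q_k^{**}/Q_k$. For (b), split the filtration smoothly off $T(E)$ and rescale the summands so that the off-diagonal part of $\bar\partial$ tends to zero.

For (c), put $F_k=F\cap E_k$. Comparing slopes shows that $F_k/F_{k-1}\subset Q_k$ is either zero or equal to $Q_k$ off a finite set. Work off $T(E)$, and suppose that $F_{k-1}$ is a subbundle. Then $F_k/F_{k-1}$ is saturated in a bundle, hence reflexive, hence equal to $0$ or $Q_k$. So $F_k$ is a subbundle too. ∎

## 2. Stability on a blowup.

This section shows that small weights can be chosen for all bundles at once. Fix a unitary bundle $E_{\rm top}$ on $X$ of rank $r$ and charge $C_0\ge0$, and put $R=r^3C_0$. A holomorphic bundle on a blowup is *of type $E_{\rm top}$* if it is topologically $\pi^*E_{\rm top}$ and, when $b_1(X)$ is odd, has degree zero. All such bundles have the same degree.

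Let $E$ be a bundle on a blowup $Y$. From now on $F$ denotes a saturated subsheaf with $0<\operatorname{rk}F<\operatorname{rk}E$. Write
$$(\det F)^{\operatorname{rk}E}\otimes(\det E)^{-\operatorname{rk}F}=\pi^*L\otimes\mathcal O\big(\textstyle\sum m_je_j\big),$$
and put $d(F)=\deg L$ and $m(F)=(m_j)$. Then $E$ is $\alpha$-stable if and only if $d+m\cdot\alpha<0$ for every $F$, and $E_X$ is semi-stable if and only if $d\le0$ for every $F$. Saturated subsheaves of $E$ correspond to those of its pull-back to any further blowup, with the same $d$ and the same old components of $m$.

**Lemma 2.1.** *Suppose $b_1(X)$ is even. There is $\delta>0$ such that, for every balanced bundle $E$ of rank $\le r$ and charge $\le C_0$ on a blowup, and every suitable $\alpha$ with $|\alpha|<\delta$:*

*(a) if $E$ is $\alpha$-semi-stable and $d(F)+m(F)\cdot\alpha=0$, then $d(F)=0$ and $|m(F)|^2\le R$;*

*(b) if $E_X$ is semi-stable and $d(F)=0$, then $|m(F)|^2\le R$;*

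*(c) $E$ is $\alpha$-stable if and only if $E_X$ is semi-stable and $m(F)\cdot\alpha<0$ whenever $d(F)=0$.*

**Proof:** In (a) the sheaves $F$ and $E/F$ are semi-stable, and in (b) the bundles $F_X$ and $(E/F)_X$ are. In both cases $F$ and $E/F$ have non-negative charge, using Lemma 1.3 for (b). So (1.1) and (1.2) give
$$\|f\|^2+|m|^2\le R+d^2/V,$$
where $f$ is the HE Chern form of $L$. This proves (b).

In (a), $|d|\le\delta|m|$. Taking $\delta^2\le V/2$ gives $\|f\|^2+\frac12|m|^2\le R$. Hence the real class $c_1(L)$, and with it $d$, lies in a fixed finite set. Since $|d|\le\delta\sqrt{2R}$, a small $\delta$ forces $d=0$, and (a) follows.

For (c), note first that the degrees of the subsheaves of a fixed bundle take only finitely many values above any bound. Indeed, the map $\det F\to\Lambda^{\operatorname{rk}F}E$ induces a singular metric on $\det F$ with Chern current $\theta\le M\omega_\alpha$, where $M$ is independent of $F$. A lower bound on $\deg F$ bounds the mass of the positive current $M\omega_\alpha-\theta$, and so bounds $c_1(F)$. The same applies to $E_X$ on $X$.

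Consequently, unless there is no $F$ at all, the function
$$\nu(t)=\sup_F\,\big(d(F)+t\,m(F)\cdot\alpha\big),\qquad 0\le t\le1,$$
is the maximum of finitely many of these affine functions. (For each relevant value at one endpoint, keep the largest value at the other.) The two conditions in (c) say that $\nu(1)<0$, and that $\nu(t)<0$ for small $t>0$. If $\nu(t)=0$ for some $t\in(0,1]$, then (a) applied to $t\alpha$ gives an $F$ with $d=m\cdot\alpha=0$, and both conditions fail. Otherwise $\nu$ has constant sign on $(0,1]$. ∎

The hypothesis of Buchdahl's third assertion is:

$(*)$ *Every semi-stable bundle on $X$ with the rank and first Chern class of $E_{\rm top}$, and with charge $\le C_0$, is stable.*

If $b_1(X)$ is odd and $(*)$ holds, a bundle $E$ of type $E_{\rm top}$ has no subsheaves $F$ at all. Otherwise, filter $E_X$ with at least two torsion-free quotients, none having a subsheaf of intermediate rank. Twist their double duals by topologically trivial line bundles so that they have degree zero. The direct sum then violates $(*)$. So in this case Lemma 2.1 holds trivially for bundles of type $E_{\rm top}$, with $\delta^2=V/2$.

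*Until the end of §3, assume that $b_1(X)$ is even or that $(*)$ holds.* Call a suitable $\alpha$ *generic* if $|\alpha|<\delta$ and $m\cdot\alpha\ne0$ for all integer vectors $m$ with $0<|m|^2\le R$. On $X$ itself the empty vector is generic.

**Corollary 2.2.** *Let $\alpha$ be generic on $Y$, and let $E$ be $\alpha$-quasi-stable of type $E_{\rm top}$.*

*(a) Its stable summands $G$ are balanced, each $G_X$ is semi-stable, and $\sum C(G)\le C_0$.*

*(b) There is $\epsilon_0>0$, depending only on $\alpha$, with the following property. If $\epsilon<\epsilon_0$ and $(\alpha,\epsilon)$ is suitable on a one-point blowup of $Y$, then it is generic, and the pull-back of each $G$ is $(\alpha,\epsilon)$-stable.*

**Proof:** A proper summand has $m(G)=0$ by Lemma 2.1(a) and genericity. The bound on charges follows from (1.1) and (1.2) on $Y$, and Lemma 2.1(c) completes (a). For (b), take $\epsilon_0$ so small that $|(\alpha,\epsilon_0)|<\delta$ and $\epsilon_0\sqrt R<|m\cdot\alpha|$ whenever $0<|m|^2\le R$. Then apply Lemma 2.1(b) and (c). ∎

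## 3. Removing the bubbles.

The argument has two steps. The first shows that a blowup with a small weight hardly moves the curvature, as seen from the surface below. The second chooses the centre.

**Lemma 3.1.** *Let $Y_i\to Y$. Suppose that bundles $E_i$ converge off a finite set $T$ both to $E$ and to $E'$, by means of maps $\rho_i$ and $\rho_i'$. Suppose that $E$ and $E'$ carry HE metrics, for the same metric on $Y$ and with the same Einstein constant. Then, along a subsequence, the unitary parts of $g_i=\rho_i'^{-1}\rho_i$ converge locally uniformly off $T$ to a parallel isomorphism $u\colon E\to E'$ defined on all of $Y$.*

**Proof:** Let $K$ be the complement of small open coordinate balls about the points of $T$. For $1\le k\le\operatorname{rk}E$, put $s_i=\Lambda^kg_i/\sup_K|\Lambda^kg_i|$. These sections are holomorphic for a convergent sequence of $\bar\partial$-operators.

They are locally bounded off $T$. Indeed, a point of one of the punctured balls lies on a complex disc, orthogonal to the radius, which misses $T$ and has its boundary in the interior of $K$. On this disc $\log|s_i|+M|z|^2$ is subharmonic, with $M$ independent of $i$ and locally uniform in the point, so the maximum principle applies.

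A subsequence therefore converges smoothly off $T$ to a non-zero holomorphic section $\phi_k$ of $\operatorname{Hom}(\Lambda^kE,\Lambda^kE')$. It extends over $T$ by Hartogs' theorem. This bundle has Einstein constant zero, so $\phi_k$ is parallel, by the maximum principle for $|\phi_k|^2$.

Write $g_i=u_ih_i$ with $u_i$ unitary and $h_i$ positive, and put $H_k=(\phi_k^*\phi_k)^{1/2}$. If $q_i\to q\notin T$, every limit point $v$ of $u_i(q_i)$ satisfies, at $q$,
$$\phi_k=\Lambda^kv\circ H_k\quad\text{for all }k.$$
These equations have only one unitary solution. To see this, take a limit $w_1,w_2,\dots$ of orthonormal eigenbases of $h_i(q_i)$, ordered by decreasing eigenvalue. Then $w_1\wedge\dots\wedge w_k$ is an eigenvector of $H_k$ for its largest eigenvalue, which is positive. So the equations determine $vw_1\wedge\dots\wedge vw_k$ for every $k$, and these products determine a unitary $v$.

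The equations are invariant under parallel transport. Their unique solution is thus a parallel section $u$ on $Y$, and $u_i(q_i)\to u(q)$. ∎

Now let $Y_i\to Y$, let $\alpha$ be generic on $Y$, and let $E_i$ be $\alpha$-quasi-stable bundles of type $E_{\rm top}$ on $Y_i$, with HE connections $A_i$. For $x\in Y_i$ and small $\epsilon$, Corollary 2.2 provides an $\omega_{(\alpha,\epsilon)}$-HE connection $A_i(x,\epsilon)$ on the pull-back of $E_i$ to the blowup at $x$.

All these connections have uniformly $L^2$-bounded curvature, since $C_0$ controls the trace-free part and (1.2) controls the trace. By (B), pass to a subsequence such that $A_i$ converges off a finite set to a connection $A$ on a bundle $E$, with
$$c(A_i)\to\mu=c(A)+Z,\qquad Z=\textstyle\sum k_q\delta_q.$$
Functions will be pulled back to blowups without change of notation.

**Lemma 3.2.** *For each continuous function $\chi$ on $Y$,*
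$$\int\chi\,c(A_i(x,\epsilon))\longrightarrow\int\chi\,d\mu$$
*as $i\to\infty$ and $\epsilon\to0$, uniformly in $x$.*

**Proof:** It suffices to prove convergence along some subsequence of any sequence $A_i'=A_i(x_i,\epsilon_i)$ with $x_i\to x$ and $\epsilon_i\to0$. Away from $x$ the metrics converge to $\omega_\alpha$, and the Einstein constants converge to that of $A$. By (B), we may assume that $A_i\to A$ and $A_i'\to A'$ off a common finite set $T\ni x$, where $A'$ is HE on $Y$. Lemma 3.1 gives $c(A')=c(A)$, so only the masses near $T$ remain to be compared.

Let $B$ be a small ball about a point of $T$, and let $\tau$ be a unitary frame of $E$ over $\overline B$. By Chern-Weil theory, $\int_Bc(A_i)$ is the second Chern number of $E_i|_B$ relative to the boundary frame $\rho_i\tau$, plus a Chern-Simons term which tends to $\int_Bc(A)$.

Relative Chern numbers are unchanged by pulling back to a blowup. So the same description holds for the integral of $c(A_i')$ over the preimage of $B$, with the frame $\rho_i'u\tau$. For large $i$ the two frames are homotopic on $\partial B$:
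$$\rho_i\tau=\rho_i'g_i\tau\simeq\rho_i'u_i\tau\simeq\rho_i'u\tau.$$
Hence the two integrals have the same limit. ∎

Measure the size of a bubbling cycle by $\kappa(Z)=\sum_{k_q>0}(2k_q-1)$.

**Proposition 3.3.** *Suppose $Z\ne0$. For every small $\epsilon>0$ there are a subsequence and convergent centres $x_i\in Y_i$ such that the bubbling cycle $Z'$ of $A_i(x_i,\epsilon)$ satisfies $\kappa(Z')<\kappa(Z)$.*

**Proof:** Fix $p$ with $k_p>0$, and holomorphic coordinates $z$ centred at $p$ whose range contains $\{|z|\le2\}$. For each $q\in Y$, choose a continuous $\chi_q\colon Y\to[0,1]$ which equals $1$ near $q$ and satisfies $\int\chi_q\,d\mu<k_q+1$. Take $\chi_p$ supported in $\{|z|<1/2\}$. Keep finitely many points $q$, including $p$, such that the sets $\{\chi_q=1\}$ cover $Y$.

By Lemma 3.2 there is $\eta>0$ such that, for small $\epsilon$, large $i$, all $x$ and all these $q$,
$$\int\chi_p\,c(A_i(x,\epsilon))>0,\qquad\int\chi_q\,c(A_i(x,\epsilon))\le k_q+1-\eta.$$
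Fix such an $\epsilon$.

Let $h\colon\mathbb C^2\setminus0\to\mathbb P_1=S^2\subset\mathbb R^3$ be the Hopf map. For $|x|\le1$, the map $z\mapsto h(z-x)$ extends to a smooth map $h_x$ on the blowup of the chart at $x$, depending smoothly on $x$. Define
$$f_i(x)=\int\chi_p\,h_x\;c(A_i(x,\epsilon))\in\mathbb R^3,\qquad|x|\le1.$$
This is continuous in $x$, by (A) applied to the stable summands of $E_i$.

If $|x|=1$ and $|z|\le1/2$, the angle $\theta$ between the complex lines spanned by $x$ and $z-x$ has $\sin\theta\le1/2$. Therefore $\langle h_x(z),h(x)\rangle=\cos2\theta>0$, and so $\langle f_i(x),h(x)\rangle>0$ on the unit sphere. Thus $f_i/|f_i|\colon S^3\to S^2$ is homotopic to the Hopf map, and cannot extend over the ball. Hence $f_i(x_i)=0$ for some $x_i$.

Pass to a subsequence such that $x_i\to x$ and, by (B), $c(A_i(x_i,\epsilon))\to\mu'=c(A')+Z'$ on the blowup of $Y$ at $x$. Then
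$$\int\chi_q\,d\mu'<k_q+1,\qquad\int\chi_p\,h_x\,d\mu'=0.$$
Let $Z_q'$ be the part of $Z'$ lying over $\{\chi_q=1\}$. Its mass is an integer, and so is at most $k_q$. Hence $\kappa(Z_q')\le\kappa(k_q\delta_q)$.

For $q=p$, equality would require $Z_p'$ to be a single point of mass $k_p$. That point would contribute a vector of length $k_p\ge1$ to $\int\chi_ph_x\,d\mu'$, while the rest of $\mu'$ would contribute a vector of length less than $1$. This is impossible, since the integral vanishes. Therefore $\kappa(Z')\le\sum_q\kappa(Z_q')<\kappa(Z)$. ∎

**Theorem 3.4.** *Suppose that $b_1(X)$ is even or that $(*)$ holds. Let $Y_i\to Y$, let $\alpha$ be generic on $Y$, and let $E_i$ be $\alpha$-quasi-stable bundles of type $E_{\rm top}$ on $Y_i$. After passing to a subsequence, there are blowups $Y_i'$ of $Y_i$ with at most $\max(2C_0-1,0)$ centres, converging to some $Y'$, and a generic $\alpha'$ on $Y'$, such that the pull-backs of the $E_i$ are $\alpha'$-quasi-stable and their HE connections converge strongly.*

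**Proof:** Initially $\kappa(Z)\le\max(2C_0-1,0)$. Since $(\alpha,\epsilon)$ is again generic, Proposition 3.3 can be repeated until the bubbling cycle is zero. ∎

## 4. Compactification of moduli spaces.

It remains to translate Theorem 3.4 into a statement about Buchdahl's space. No assumption on $X$ is made in this section unless stated.

Call a pair $(Y,E)$ *admissible* if $E$ is a bundle of type $E_{\rm top}$ on a blowup $Y$, the bundle $E_X$ is semi-stable, and $E$ is $\alpha$-quasi-stable for a non-empty open set of suitable $\alpha$. Two pairs are equivalent if their bundles become isomorphic on a common blowup. The set of classes is $\overline{\mathcal M}$.

A sequence of classes converges to $[Y,E]$ if it has representatives $(Y_i,E_i)$ with $Y_i\to Y$, all quasi-stable for one $\alpha$ suitable on $Y$, whose HE connections converge strongly to one defining $E$. A set is closed if it contains all limits of its sequences.

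The classes represented on $X$ form $\mathcal M$. With its usual topology of strong convergence on $X$, this space is metrisable and locally compact.

Let $\widehat{\mathcal M}$ be the largest Hausdorff quotient of $\overline{\mathcal M}$. It identifies two points when every continuous map to a Hausdorff space does so. If $\overline{\mathcal M}$ is Hausdorff, then $\widehat{\mathcal M}=\overline{\mathcal M}$.

For a proper summand $G$ of an admissible bundle, $d(G)+m(G)\cdot\alpha$ vanishes on an open set of $\alpha$. So $G$ is balanced, and $G_X$ is semi-stable. Since $d\le0$ for all its subsheaves, $\alpha$-stability of $G$ implies $t\alpha$-stability for $0<t\le1$. Thus, when $b_1(X)$ is even or $(*)$ holds, an admissible bundle is quasi-stable for some generic $\alpha$. Conversely, a bundle of type $E_{\rm top}$ with this property is admissible, by Corollary 2.2 and (A).

**Lemma 4.1.** *Let $(Y,E)$ be admissible. Suppose that $E$ is the pull-back of a bundle $E'$ on the blowup $Y'$ of $X$ at the first $k\ge0$ centres, and that these are distinct points of $X$. Then $(Y',E')$ is admissible.*

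**Proof:** The bundle $E'$ has the right Chern classes, and these determine its topological type. Each $\alpha$-stable summand $G$ of $E$ is the pull-back of a summand $G'$ of $E'$. Saturating the pull-back of $F\subset G'$ can only raise its degree. Hence $d(F)+m(F)\cdot\alpha'<0$, where $\alpha'=(\alpha_1,\dots,\alpha_k)$. As $d(F)\le0$, the same holds for $t\alpha'$, which is suitable for small $t$. Openness of stability finishes the proof. ∎

Let $\mathcal S\supset\mathcal M$ be the set of classes represented on blowups of $X$ at no more than $C_0$ distinct points.

**Proposition 4.2.** *If $b_1(X)$ is even or $(*)$ holds, then $\mathcal S$ is dense in $\overline{\mathcal M}$.*

**Proof:** Let $(X_b,E)$ be admissible, with stable summands $G$ for a generic $\alpha$. Let $G^j$ be the double dual of the direct image of $G$ on the $j$-th intermediate blowup. Choose a coordinate ball about $x_j$ and a frame of $G^{j-1}$ over it. Then $G^j$ is obtained from $G^{j-1}$ by gluing in a *model*: a bundle on the blown-up ball, framed off the exceptional line.

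By Lemma 1.3, the model is trivial unless $C(G^j)\ge C(G^{j-1})+1$. Since $C(G^0)\ge0$ and $\sum C(G)\le C_0$, at most $C_0$ indices $j$ carry a non-trivial model for some summand.

Now let the centres move. Inductively, extend the coordinates and the frame to the family, translate the coordinates to the moving centre, and glue in the same model. This extends $G$ to a holomorphic family $G_{b'}$ for $b'$ near $b$, with $(G_{b'})_X=G_X$. By (A), the sums $E_{b'}=\bigoplus G_{b'}$ are admissible and converge to $E$ as $b'\to b$.

For a dense set of $b'$ the centres lie over distinct points of $X$. Then $E_{b'}$ descends to the blowup at those centres which carry a non-trivial model, and its class lies in $\mathcal S$ by Lemma 4.1. ∎

**Proposition 4.3.** *If $b_1(X)$ is even or $(*)$ holds, then $\mathcal S$ lies in a compact subset of $\overline{\mathcal M}$.*

**Proof:** We first show that every sequence $[Y_i,E_i]$ in $\mathcal S$ has a subsequence to which Theorem 3.4 applies. Colliding centres may make the weights unsuitable in the limit, so they must be separated.

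We may assume that $Y_i$ has distinct centres $x_{i1},\dots,x_{in}$, with $n$ fixed. We may also assume that the $E_i$ are quasi-stable for generic weights $\alpha^i$ such that, for $|m|^2\le R$, the sign of $m\cdot\alpha^i$ is that of $m\cdot\gamma$, for a fixed $\gamma\in\mathbb Q^n_+$. Let $T_i\subset X$ consist of the centres and of the sets $T(G_X)$ for the stable summands $G$ of $E_i$.

Along a subsequence there are convergent blowups $W_i\to W$, at distinct points of $X\setminus T_i$, on which the $x_{ij}$ converge to *distinct* points. To construct them, start with $W_i=X$. Suppose that several $x_{ij}$, including $x_{i1}$, have the same limit, and let $\lambda_i$ be the diameter of this group in local coordinates. Along a subsequence, $(x_{ij}-x_{i1})/\lambda_i\to v_j$, and the $v_j$ are not all equal. Choose $v$ on no complex line joining two distinct $v_j$. Blow up a point $x_{i1}+\lambda_i(v+o(1))$ which avoids $T_i$ and the exceptional curves. The $x_{ij}$ now converge to the points $[v_j-v]$ of the new line, so the number of distinct limits has increased. Repeat this at most $n-1$ times.

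Let $Y_i'$ be the blowup of $W_i$ at the $x_{ij}$; it is also a blowup of $Y_i$. These surfaces converge to a blowup of $W$ at distinct points. On it, $(\beta,t\gamma)$ is generic if $\beta$ is generic on $W$ and $t$ is small. By Lemma 1.4(c), a subsheaf $F$ of the pull-back of $G$ with $d(F)=0$ has $m(F)$ zero on the auxiliary curves. By Lemma 2.1(b) and (c), the pull-back of $G$ is therefore $(\beta,t\gamma)$-stable. So Theorem 3.4 applies.

In this construction and in Theorem 3.4, the weights can be taken rational, and the metrics defining the $\sigma_j$ can be taken from fixed countable dense sets. So only countably many forms $\Omega=\omega_\alpha$, on the families over the various $B_n$, are needed. Fix a background metric on each family. For $M\in\mathbb N$, consider the pairs $(b,A)$ such that $\Omega$ is at least $1/M$ times the background metric on $X_b$, and $A$ is an $\Omega$-HE connection of type $E_{\rm top}$ on $X_b$ with curvature pointwise at most $M$.

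These pairs are admissible. They form a separable metrisable space, which is sequentially compact modulo gauge by (B). Its continuous image in $\overline{\mathcal M}$ is Lindelöf and sequentially compact, hence compact.

Enumerate these compact sets as $K_1,K_2,\dots$. If no finite union contained $\mathcal S$, we could choose $\xi_i\in\mathcal S\setminus(K_1\cup\dots\cup K_i)$. But the strongly convergent subsequence supplied by Theorem 3.4 eventually lies in a single $K_j$, a contradiction. ∎

**Theorem 4.4.**

1. *$\mathcal M$ embeds as an open subset in both $\overline{\mathcal M}$ and $\widehat{\mathcal M}$. It is dense in both if $\deg K_X<0$.*
2. *If $b_1(X)$ is even then, in every rank, $\overline{\mathcal M}$ has a dense compact subset containing $\mathcal M$, and $\widehat{\mathcal M}$ is a compact Hausdorff space.*
3. *The conclusions of 2 also hold under $(*)$. If in addition $\deg K_X<0$, then every admissible bundle $E$ has $H^0(\operatorname{End}_0E)=H^2(\operatorname{End}_0E)=0$, so its deformation space is smooth.*

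**Proof:** **1.** Let $\Psi\colon\overline{\mathcal M}\to\mathcal M\cup\{\infty\}$ be the map to the one-point compactification which is the identity on $\mathcal M$ and sends all other points to $\infty$. The target is Hausdorff, so both embedding statements follow once $\Psi$ is shown to be continuous.

Suppose $(Y_i,E_i)\to(Y,E)$, and put $\Sigma_i=\Sigma((E_i)_X)$ and $\Sigma=\Sigma(E_X)$. By Lemmas 1.3, 1.4(a) and 4.1, $C_0-C(\Sigma)$ is a non-negative integer which vanishes exactly when $[Y,E]\in\mathcal M$, in which case $\Sigma=E_X$. The same holds for each $\Sigma_i$.

By (B), any subsequence has a further subsequence along which the HE connections on $\Sigma_i$ converge off a finite set, to one on a bundle $\Sigma'$. We may assume that the sets $T((E_i)_X)$, which have at most $C_0$ points, also converge. Since $(E_i)_X\to E_X$ off a finite set, Lemma 1.4(b) and a diagonal argument show that $(E_i)_X$ converges off a finite set both to $\Sigma$ and to $\Sigma'$. So $\Sigma'\simeq\Sigma$ by Lemma 3.1, whose proof used no hypothesis on $X$.

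If $[Y,E]\in\mathcal M$, then $C(\Sigma')=C_0$. Hence $C(\Sigma_i)=C_0$ for large $i$ and no bubbling occurs, so the sequence converges to $E_X$ within $\mathcal M$. If $[Y,E]\notin\mathcal M$, then $C(\Sigma')<C_0$, so no subsequence converges within $\mathcal M$. Thus $\Psi$ is continuous.

Now suppose $\deg K_X<0$. Let $G$ be a stable summand of an admissible bundle on $Y$, and let $D$ be zero or an irreducible exceptional curve. Serre duality, Hartogs' theorem and semi-stability give
$$H^2\big(Y,(\operatorname{End}_0G)(-D)\big)^*\subset\operatorname{Hom}(G_X,G_X\otimes K_X)=0.\tag{4.5}$$
So the versal deformation $G_t$ with fixed determinant is parameterised by a ball. Moreover $H^1(Y,\operatorname{End}_0G)\to H^1(D,\operatorname{End}G|_D)$ is onto for each curve $D$, so this family induces every small deformation of $G|_D$.

A bundle of degree zero on $\mathbb P_1$ has arbitrarily small trivial deformations. Hence, for $t$ outside a proper analytic subset, $G_t$ is trivial on every exceptional curve.

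A bundle trivial on the exceptional line of a one-point blowup is a pull-back. Indeed, a frame extends to all infinitesimal neighbourhoods because $H^1(\mathbb P_1,\mathcal O(k))=0$ for $k>0$, and Grauert's comparison theorem then gives a frame near the line. By induction $G_t$ descends to $X$. Deforming every summand in this way, and using (A) and Lemma 4.1, gives a sequence in $\mathcal M$ converging to the given class.

**2, 3.** The compact set of Proposition 4.3 contains $\mathcal M$, and it is dense by Proposition 4.2. Its image in the Hausdorff space $\widehat{\mathcal M}$ is closed and dense, so it is the whole space.

Under $(*)$, Lemma 1.3 shows that $E_X$ is stable. Hence $E$ is simple, and (4.5) with $D=0$ gives the last assertion. ∎

## 5. An example.

This section shows that the passage to $\widehat{\mathcal M}$ cannot be omitted. Let $X=\mathbb P_2$, and let $N$ be its tangent bundle, which is stable with $c_1=c_2=3$. Let $E_{\rm top}$ have rank 2, $c_1=3$ and $c_2=4$. Then $b_1(X)=0$, and $(*)$ holds because the degree is odd.

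**Proposition 5.1.** *For these data, $\overline{\mathcal M}$ is neither compact nor Hausdorff.*

**Proof:** Trivialise $N$ over a ball $U$ about a point $o$. Let $b\in B_n$, with $n\ge1$, have all its centres over $U$. Define $E_b$ to be $\pi^*N$ off $e_n$ and $\mathcal O(e_n)\oplus\mathcal O(-e_n)$ over $\pi^{-1}U$, glued by the canonical trivialisations off $e_n$.

These bundles form a holomorphic family. They are balanced, with $(E_b)_X=N$, and $c_2(E_b)=4$ by the formula in the proof of Lemma 1.3. By Lemma 2.1(c) they are stable for every suitable $\alpha$ with $|\alpha|<\delta$. So they are admissible, and $b\mapsto[X_b,E_b]$ is continuous by (A).

Every admissible pair $(Y,E)$ has $\operatorname{Hom}(\pi^*N,E)=0$. For a non-zero map would induce an isomorphism of the stable bundles $N$ and $E_X$. Its determinant would then be a non-zero section of a trivial bundle, making $E\simeq\pi^*N$, which has the wrong $c_2$.

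Define the *depth* of a centre $x_k$ to be the number of centres over which it lies, itself included. Let $D_n$ be the set of classes $[Y,E]$ such that
$$\operatorname{Hom}(\pi^*N,E(e_k))\ne0\quad\text{for some centre $x_k$ of depth at least }n.$$
This does not depend on the representative. On a further blowup the groups belonging to the old centres are unchanged, while those belonging to the new centres inject into $\operatorname{Hom}(\pi^*N,E)=0$ by Hartogs' theorem.

Each $D_n$ is closed, because depth and $h^0$ are upper semi-continuous. It is non-empty, since it contains $[X_b,E_b]$ whenever $b$ is a chain of $n$ successively infinitely near points over $o$. The sets $D_n$ decrease, and their intersection is empty because each blowup has finitely many centres. Hence $\overline{\mathcal M}$ is not compact.

Next take $b=(x,o)\in B_2$ with $x\in U\setminus\{o\}$. The bundle $E_b$ is pulled back from the blowup at $o$ alone. Its class $\xi$ is therefore independent of $x$, and $\xi\notin D_2$. As $x\to o$ along a line, $b$ converges to a chain $b'=(o,o')$, and $[X_{b'},E_{b'}]\in D_2$. So the constant sequence $\xi$ has two different limits. ∎

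**Remark:** The sets $D_n$ also contradict the bound on the number of blowups asserted in [B3, Proposition 6.3]. The proofs of that bound and of the Hausdorff property both compare two limits on the limit of a sequence of common blowups. However, that limiting process depends on the order of the centres. Above, $(x,o)$ and $(o,x)$ give the same surface, but the curve over $o$ tends to $e_2$ in the first family and to $e_1$ in the second.
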